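\documentclass{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\NS}{\mathrm{NS}_{\omega_1}}
\newcommand{\RC}{\mathrm{RC}}
\newcommand{\SRP}{\mathrm{SRP}}
\newcommand{\QM}{\mathrm{QM}}
\newcommand{\FA}{\mathrm{FA}}
\newcommand{\Col}{\mathrm{Col}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\res}{\upharpoonright}
\newcommand{\Tod}{Todor\v{c}evi\'{c}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemm}[thm]{Lemma}
\newtheorem{fact}[thm]{Fact}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{que}[thm]{Question}

\title{Rado's Conjecture and an $\omega_1$-dense Nonstationary Ideal}
\author{Claude}
\date{Autonomous unpublished manuscript}

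\begin{document}
\maketitle

\begin{abstract}
We show that Rado's Conjecture is consistent with the saturation of $\NS$. More precisely, from a supercompact limit of supercompact cardinals we force Rado's Conjecture together with the Strong Reflection Principle and ``$\NS$ is $\omega_1$-dense''. The model is built with Lietz's iteration theorem for forcings that kill stationary sets. We also show that Lietz's forcing axiom $\QM$ implies Rado's Conjecture if there is a proper class of Woodin cardinals.
\end{abstract}

\section{Introduction}

A reflection principle says that some property of a large structure can already be seen in a substructure of size $\omega_1$. To force one, we typically turn a supercompact cardinal $\kappa$ into $\omega_2$, stretch the forcing by an elementary embedding and check that the property survives the part of the forcing beyond $\kappa$. The more the forcing has to accomplish, the harder this check becomes. We carry it out for Rado's Conjecture along an iteration that is not even required to preserve stationary sets.

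\subsection{Rado's Conjecture}

A tree is \emph{special} if it is a union of countably many antichains. Rado \cite{rado} stated his conjecture for intersection graphs of intervals, and \Tod\ \cite{tod83} proved it equivalent to the following.

\begin{defn}
\textbf{Rado's Conjecture} ($\RC$) holds if every nonspecial tree has a nonspecial subtree of size $\omega_1$.
\end{defn}

\begin{thm}[\Tod, \cite{tod83}]
If $\kappa$ is supercompact then $\Col(\omega_1,{<}\kappa)$ forces $\RC$.
\end{thm}

Although $\RC$ contradicts $\mathrm{MA}_{\omega_1}$, it shares many consequences with Martin's Maximum. It implies $2^\omega\leq\omega_2$, the Singular Cardinal Hypothesis and the Strong Chang Conjecture \cite{tod93}, and that all stationary set preserving forcings are semiproper \cite{doebler}. It also affects the nonstationary ideal.

\begin{thm}[Feng, \cite{feng}]
$\RC$ implies that $\NS$ is presaturated.
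\end{thm}

Models of $\RC$ are scarce, as Honzik \cite{honzik} points out. The literature has the L\'evy collapse, the Mitchell collapse (see \cite{zhang}) and variants of these, most recently Honzik's version with random reals. Zhang \cite{zhang} investigated which fragments of forcing axioms are compatible with the weaker Baire version of $\RC$. The fragment of $\mathrm{PFA}$ he found refutes $\RC$ itself.

\subsection{Saturation and Strong Reflection}

$\NS$ is \emph{saturated} if $\mathcal P(\omega_1)/\NS$ is $\omega_2$-c.c., and \emph{$\omega_1$-dense} if this algebra has a dense subset of size $\omega_1$. Martin's Maximum implies saturation \cite{fms}, and so does the following consequence of it. We write $X\sqsubseteq Y$ if $X\subseteq Y$ and $X\cap\omega_1=Y\cap\omega_1$.

\begin{defn}[\Tod, see \cite{bekkali}]\label{srpdef}
The \textbf{Strong Reflection Principle} ($\SRP$) says the following. Let $\nu\geq\omega_1$, $\mathcal S\subseteq[\nu]^\omega$, let $\theta>\nu$ be regular and $z\in H_\theta$. Then there is a continuous $\in$-chain of length $\omega_1$ of countable $N\prec H_\theta$ with $z\in N$, each of which satisfies:
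\begin{center}
if $N'\cap\nu\in\mathcal S$ for some countable $N'$ with $N\sqsubseteq N'\prec H_\theta$, then $N\cap\nu\in\mathcal S$.
\end{center}
\end{defn}

Neither of $\RC$ and $\SRP$ implies the other, as the L\'evy collapse and Martin's Maximum show. Since $\diamondsuit$ holds after the L\'evy collapse, Feng's conclusion cannot be improved to saturation. This leaves the following problem, both parts of which have, to our knowledge, been open.

\begin{que}\label{mainque}
Is $\RC$ consistent with the saturation of $\NS$? Is it consistent with $\SRP$?
\end{que}

The known constructions of models of $\RC$ use forcings that never specialize a nonspecial tree. The forcings used to saturate $\NS$ come with no such guarantee. If $T$ is special on the levels in $S$ for each member $S$ of a maximal antichain, then sealing this antichain specializes $T$.

\subsection{Iterations That Kill Stationary Sets}

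Woodin \cite{woodin} proved the consistency of ``$\NS$ is $\omega_1$-dense'' by forcing over a model of determinacy. Lietz \cite{lietzdense} obtained it by iterated forcing. His main tool is the iteration theorem of \cite{lietzit}: a certain guessing sequence $f$ survives an iteration of \emph{arbitrary} $f$-preserving forcings, as long as $\SRP$ is forced along the way and stationary sets are killed only right after they appear. This led him to $\QM$, the forcing axiom for all $f$-preserving forcings, which implies that $\NS$ is $\omega_1$-dense.

We use this method to answer both parts of Question \ref{mainque} positively.

\begin{thm}\label{mainthm}
Suppose there is a supercompact limit of supercompact cardinals. Then there is a forcing extension in which $\RC$, $\SRP$ and $\QM$ hold and $\NS$ is $\omega_1$-dense.
\end{thm}

The hypothesis is the one used for $\QM$ in \cite{lietzdense}. We have not tried to weaken it. With large cardinals in the background, no special construction is needed at all.

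\begin{thm}\label{qmthm}
Suppose $\QM$ holds and $\mu$ is a Woodin cardinal. Then every nonspecial tree of size ${<}\mu$ has a nonspecial subtree of size $\omega_1$. In particular, $\QM$ and a proper class of Woodin cardinals together imply $\RC$.
\end{thm}

The point is that we make no attempt to preserve nonspecial trees step by step. Instead we add, for a given tree, an object of size $\omega_1$ which we call a \emph{certificate}. It keeps the tree nonspecial for as long as $f$ survives, and the survival of $f$ is exactly what the iteration theorem provides.

Certificates and the forcing that adds them are the new part of this paper. The layout of the iteration in Section \ref{itsec}, including the device of freezing sets, is due to Lietz \cite{lietzdense}. Certificates resemble the graphs of Hajnal and M\'at\'e \cite{hm}. Our forcing draws on Woodin's stationary tower and on the absorption of large forcings into $\Col(\omega,\omega_1)\times\Col(\omega_1,\mu)$, familiar from his construction of a dense ideal (see \cite{foreman}). Related constructions of ideals on $\omega_1$ by club shooting are due to Shelah \cite[Chapter XIII]{shelah}.

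\section{Notation}

Unless specified otherwise, $\theta$ and $\chi$ are sufficiently large regular cardinals. We put $\delta^X=X\cap\omega_1$, and $M_X$ is the transitive collapse of $X\prec H_\theta$. A subtree is any subset of a tree with the inherited order.

Throughout, $\BB=\omega_1^{<\omega}$. For $b,c\in\BB$ we write $b\subseteq c$ if $b$ is an initial segment of $c$, and then $c$ is the stronger condition. So a filter in $\BB$ is a chain closed under initial segments.

For a class $\Gamma$ of forcings, $\FA(\Gamma)$ says that any $\omega_1$ dense subsets of a member of $\Gamma$ are met by a single filter. Nice iterations are those of Miyamoto \cite{miyamoto}. We use them only through Facts \ref{itfact} and \ref{nicefact}.

\section{$\diamondsuit(\omega_1^{<\omega})$ and Certificates}

The following notions go back to Woodin \cite[Section 6.2]{woodin}. We use them in the form given in \cite[Section 3]{lietzit}.

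\begin{defn}
Let $f$ be a function on $\omega_1$ such that each $f(\xi)$ is a possibly empty filter in $\xi^{<\omega}$. For $b\in\BB$ let $S_b=\{\xi<\omega_1\mid b\in f(\xi)\}$.
\begin{enumerate}[label=$(\roman*)$]
\item $S\subseteq\omega_1$ is \emph{$f$-stationary} if for all sequences $\langle D_i\mid i<\omega_1\rangle$ of dense subsets of $\BB$, the set $\{\xi\in S\mid\forall i<\xi\ f(\xi)\cap D_i\neq\emptyset\}$ is stationary.
\item $f$ is a \emph{witness} (of $\diamondsuit(\omega_1^{<\omega})$) if every $S_b$ is $f$-stationary.
\item A witness $f$ is \emph{strong} (it witnesses $\diamondsuit^+(\omega_1^{<\omega})$) if for every dense $D\subseteq\BB$ there are club many $\xi$ with $f(\xi)\cap D\neq\emptyset$.
\item A countable $X\prec H_\theta$ with $f\in X$ is \emph{slim} if $f(\delta^X)$ meets every dense subset of $\BB$ in $X$.
\end{enumerate}
\end{defn}

There is a witness after adding a Cohen subset of $\omega_1$. For a witness $f$, the sets that are not $f$-stationary form a normal ideal containing $\NS$. If $f$ is strong then this ideal is $\NS$, and for regular $\theta\geq\omega_2$ every countable $X\prec H_\theta$ with $f\in X$ is slim.

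\begin{defn}[Lietz, \cite{lietzit,lietzdense}]
Let $f$ be a witness.
\begin{enumerate}[label=$(\roman*)$]
\item A forcing is \emph{$f$-preserving} if it forces that $f$ is a witness. Such a forcing preserves $\omega_1$.
\item $\RR$ is \emph{$f$-semiproper} if for all slim $X\prec H_\chi$ with $\RR\in X$ and all $p\in\RR\cap X$, some $q\leq p$ forces that $X\sqsubseteq X[\dot G]$ and that $X[\dot G]$ is slim. Such a forcing is $f$-preserving.
\item $\QM$ says that $\FA(f\text{-preserving})$ holds for some witness $f$.
\end{enumerate}
\end{defn}

\subsection{Certificates}

\begin{defn}
Let $f$ be a witness and $T$ a tree. A \emph{certificate} for $T$ consists of some $b_*\in\BB$, a club $C\subseteq\omega_1$ and functions $F,W$ with domain $C\cap S_{b_*}$, such that for all $\xi,\eta$ in this domain
\begin{enumerate}[label=$(C.\roman*)$]
\item\label{C1} $F(\xi)\in T$, $W(\xi)\subseteq\BB$ and every $b\in f(\xi)$ has an extension in $W(\xi)$, and
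\item\label{C2} if $\xi<\eta$ and $W(\xi)\cap f(\eta)\neq\emptyset$ then $F(\xi)<_TF(\eta)$.
\end{enumerate}
\end{defn}

A certificate clearly remains one in every $f$-preserving extension.

\begin{lemm}\label{certlemm}
If $f$ is a witness and $(b_*,C,F,W)$ is a certificate for $T$, then $\ran F$ is a nonspecial subtree of $T$ of size $\omega_1$.
\end{lemm}

\begin{proof}
Suppose $\ran F$ is special. As $C\cap S_{b_*}$ is $f$-stationary, it has an $f$-stationary subset $E$ such that $F[E]$ is an antichain. Let
\[D=\{c\in\BB\mid E\cap S_c\text{ is countable}\}.\]
If $D$ were dense, then $f(\xi)\cap D\neq\emptyset$ for stationarily many $\xi\in E$. Since $f(\xi)\subseteq\xi^{<\omega}$, Fodor's lemma would give $c\in D$ with $E\cap S_c$ stationary, which is absurd.

So some $b$ has no extension in $D$. Pick $\xi\in E\cap S_b$, then $c\in W(\xi)$ extending $b$, and finally $\eta\in E\cap S_c$ above $\xi$. By \ref{C2}, $F(\xi)<_TF(\eta)$, a contradiction. Thus $\ran F$ is nonspecial, and in particular uncountable.
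\end{proof}

\subsection{Lietz's Iteration Theorems}

\begin{fact}[Lietz, {\cite[Theorem 4.1]{lietzit}}]\label{itfact}
Let $f$ be a witness and let $\langle\PP_\alpha,\dot\QQ_\beta\mid\alpha\leq\gamma,\beta<\gamma\rangle$ be a nice iteration of $f$-preserving forcings such that
\begin{enumerate}[label=$(\PP.\roman*)$]
\item\label{I1} $\PP_{\alpha+2}$ forces $\SRP$ whenever $\alpha+2\leq\gamma$, and
\item\label{I2} for $\alpha<\gamma$, $\PP_\alpha$ forces that every $f$-stationary set which belongs to $\bigcup_{\beta<\alpha}V[\dot G_\beta]$ stays $f$-stationary after forcing with $\dot\QQ_\alpha$.
\end{enumerate}
Then $\PP_\gamma$ is $f$-preserving.
\end{fact}

\begin{fact}[Lietz, Miyamoto; {\cite[Sections 3.1 and 5]{lietzit}}]\label{nicefact}
\leavevmode
\begin{enumerate}[label=$(\roman*)$]
\item Nice iterations of $f$-semiproper forcings are $f$-semiproper.
\item Suppose $\kappa$ is inaccessible, $\PP_\kappa$ is a nice iteration that preserves $\omega_1$, and $|\PP_\alpha|<\kappa$ for all $\alpha<\kappa$. Then $\PP_\kappa$ is $\kappa$-c.c.
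\end{enumerate}
\end{fact}

In $(ii)$, every nested antichain has size ${<}\kappa$, so we may identify $\PP_\kappa$ with the direct limit. The next two lemmas take care of \ref{I1}. They are known from Lietz's work, and we recall the arguments.

\begin{lemm}\label{falemm}
If $f$ is a witness and $\FA(f\text{-semiproper})$ holds, then $f$ is strong and $\SRP$ holds.
\end{lemm}

\begin{proof}
Let $D\subseteq\BB$ be dense and let $\RR$ shoot a club through $\{\xi\mid f(\xi)\cap D\neq\emptyset\}$ by countable closed initial segments. Suppose $X\prec H_\chi$ is slim and $D,p\in X$. Take a filter $g$ in $\RR\cap X$ containing $p$ whose collapse $\bar g$ is generic over $M_X[f(\delta^X)]$. Then $\bigcup g\cup\{\delta^X\}$ is a condition. It forces that $X[\dot G]$ collapses to $M_X[\bar g]$, and $f(\delta^X)$ is generic over this model by the product lemma. So $\RR$ is $f$-semiproper, and the forcing axiom yields the required club. Hence $f$ is strong.

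Now let $\nu,\mathcal S,\theta,z$ be as in Definition \ref{srpdef}. Call a countable $N\prec H_\theta$ with $z\in N$ \emph{suitable} if it has the property displayed there. Let $X\prec H_\chi$ be countable and contain $f,\nu,\mathcal S,\theta,z$. We claim that there is a countable $Y$ with $X\sqsubseteq Y\prec H_\chi$ and $Y\cap H_\theta$ suitable. If $Y=X$ does not work, there is a countable $N'$ with $X\cap H_\theta\sqsubseteq N'\prec H_\theta$ and $N'\cap\nu\in\mathcal S$. Let
\[Y=\{g(u)\mid g\in X\text{ is a function on }[\nu]^{<\omega},\ u\in[N'\cap\nu]^{<\omega}\}.\]
Every function $[\nu]^{<\omega}\to\nu$ in $X$ belongs to $N'$. So $Y\cap\nu=N'\cap\nu$, and $Y$ works.

Let $\RR$ consist of the continuous $\in$-chains of suitable structures of countable successor length, ordered by end-extension. Given $X$ and $p\in\RR\cap X$, choose $Y$ as above. It is slim because $f$ is strong. Take a filter in $\RR\cap Y$ containing $p$ whose collapse is generic over $M_Y[f(\delta^Y)]$, and put $Y\cap H_\theta$ on top of its union. As before, this condition forces that $Y\sqsubseteq Y[\dot G]$ and $Y[\dot G]$ is slim, and so it forces the same for $X$. Thus $\RR$ is $f$-semiproper. A filter whose chain covers $\omega_1$ gives the instance of $\SRP$.
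\end{proof}

\begin{lemm}\label{srplemm}
If $f$ is a witness and $\nu$ is supercompact, then some $f$-preserving forcing of size $\nu$ forces that $\SRP$ holds and that $f$ is strong.
\end{lemm}

\begin{proof}
Take the nice iteration of $f$-semiproper forcings of length $\nu$ guided by a Laver function. By Fact \ref{nicefact} it is $f$-preserving and $\nu$-c.c. It forces $\FA(f\text{-semiproper})$ by Baumgartner's usual argument, which is written out in Claim \ref{qmclaim} below. Now apply Lemma \ref{falemm}.
\end{proof}

For \ref{I2} we use the following notion, adapted from \cite{lietzdense}.

\begin{defn}
$S\subseteq\omega_1$ is \emph{frozen} if either $S$ is not $f$-stationary, or $S_b\setminus S$ is nonstationary for some $b\in\BB$.
\end{defn}

Both alternatives persist to $f$-preserving extensions. So a frozen set stays frozen there, and a frozen $f$-stationary set stays $f$-stationary.

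\section{Adding a Certificate}\label{forcingsec}

This section is devoted to the following theorem.

\begin{thm}\label{forcingthm}
Suppose $f$ is a strong witness, $\mu$ is a Woodin cardinal and $T\in V_\mu$ is a nonspecial tree. Then there is an $f$-preserving forcing $\PP\subseteq V_\mu$ such that
\begin{enumerate}[label=$(\roman*)$]
\item there are $\omega_1$ dense subsets of $\PP$ such that any filter meeting them, in $V$ or generic over $V$, yields a certificate for $T$, and
\item $\PP$ forces that every subset of $\omega_1$ in $V$ is frozen.
\end{enumerate}
\end{thm}

That some forcing achieves $(ii)$ under large cardinals is due to Lietz \cite{lietzdense}, with a different construction. Here it comes at no extra cost.

Let us first describe the plan. Condition \ref{C2} asks that $f(\eta)$ dictate predecessors of $F(\eta)$. A nonspecial tree offers natural candidates for $F(\eta)$, namely nodes that are good for a countable structure of height $\eta$. These nodes have nothing to do with $f(\eta)$. However, a Woodin cardinal lets us regard the structure and its node as a generic object for the stationary tower. We will add a function $h$ that translates filters in $\BB$ into filters in the tower. When we close off at $\eta$, we steer $h$ so that it translates $f(\eta)$ into the generic object at hand. The delicate part is \ref{C1}. For this, $h$ must remain free to put the new node below \emph{later} nodes, arbitrarily far along $f(\eta)$.

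Fix $f,\mu,T$ as in the theorem and a regular $\lambda$ with $\omega_2\leq\lambda<\mu$ and $T,\mathcal P(T)\in H_\lambda$.

\begin{defn}
Let $Z\prec H_\lambda$ be countable with $T\in Z$. A node $t\in T$ is \emph{$Z$-good} if for every $A\in Z$ with $t\in A\subseteq T$ there is $s\in A\cap Z$ with $s<_Tt$.
\end{defn}

The next lemma is a form of \Tod's pressing down lemma for trees \cite{tod81}.

\begin{lemm}\label{goodlemm}
The set of $Z$ for which there is a $Z$-good node is stationary in $[H_\lambda]^\omega$.
\end{lemm}

\begin{proof}
Let $\mathcal F$ be a countable family of finitary functions on $H_\lambda$ that includes Skolem functions and the constant $T$. We look for a $Z$ which is closed under $\mathcal F$ and has a good node.

For $t\in T$, let $m_t(A)$ be the least $s\leq_Tt$ in $A$ if $t\in A\subseteq T$, and let $m_t(A)=\emptyset$ otherwise. Let $Z_t$ be the closure of $\emptyset$ under $\mathcal F\cup\{m_t\}$. If $t\notin Z_t$ then $t$ is $Z_t$-good and we are done.

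So suppose $t\in Z_t$ for all $t$. Consider closed terms in symbols for $\mathcal F$ and one more symbol $m$, and write $\sigma^t$ for the value of $\sigma$ when $m$ is read as $m_t$. Color $t$ by a term $\sigma$ with $\sigma^t=t$, together with the set of subterms $\rho$ of $\sigma$ for which $t\in\rho^t\subseteq T$. There are countably many colors. As $T$ is nonspecial, some $s<_Tt$ get the same color.

If $A\subseteq T$ contains both $s$ and $t$, then $m_s(A)=m_t(A)$. Hence $\rho^s=\rho^t$ for all subterms $\rho$ of $\sigma$, by induction on $\rho$. But then $s=\sigma^s=\sigma^t=t$, a contradiction.
\end{proof}

Let
\[e=\{Z\in[H_\lambda]^\omega\mid Z\prec H_\lambda\text{ and }f,T\in Z\},\]
let $a$ be the stationary set of $Z\in e$ that have a good node, and choose a $Z$-good node $\tau(Z)$ for each $Z\in a$. More generally, if $Z\cap H_\lambda\in a$ we write $\tau(Z)$ for $\tau(Z\cap H_\lambda)$.

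\subsection{The Stationary Tower}

The countable tower $\QQ_{<\mu}$ consists of the $r\in V_\mu$ that are stationary subsets of $[\bigcup r]^{\leq\omega}$. We have $r\leq r'$ if $\bigcup r'\subseteq\bigcup r$ and $Z\cap\bigcup r'\in r'$ for all $Z\in r$. Note that $a\leq e$ are conditions. A subset of $r$ is called stationary if it is stationary in $[\bigcup r]^{\leq\omega}$, and then it is a condition below $r$.

A countable $Y\prec H_\theta$ \emph{meets} $r$ if $r\in Y$ and $Y\cap\bigcup r\in r$. We need three standard observations. The last two hold because every club in $Y$ contains the corresponding trace of $Y$.
\begin{enumerate}[label=$(Y.\roman*)$]
\item\label{Y1} If $Y$ meets $r$ and $r\leq r'\in Y$, then $Y$ meets $r'$.
\item\label{Y2} If $Y$ meets $r$ and $r'\in Y$ is a subset of $r$ containing $Y\cap\bigcup r$, then $r'$ is stationary.
\item\label{Y3} Any two conditions met by $Y$ are compatible.
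\end{enumerate}
We call $Y$ \emph{self-generic} if it meets a member of every predense subset of $\QQ_{<\mu}$ in $Y$. By \ref{Y3}, if such a $Y$ meets $r$ and $\mathcal D\in Y$ is dense below $r$, then $Y$ meets a member of $\mathcal D$. The Woodin cardinal is used only through the following fact.

\begin{fact}[Woodin, see {\cite[Section 2.7]{larson}}]\label{towerfact}
For all $r\in\QQ_{<\mu}$ and $z\in H_\theta$ there is a countable self-generic $Y\prec H_\theta$ with $z\in Y$ that meets $r$.
\end{fact}

For $r\leq e$ and $b\in\BB$ let
\[r[b]=\{Z\in r\mid b\in f(\delta^Z)\}.\]
We say that $r$ is \emph{full over} $b$ if $r[c]$ is stationary for all $c\supseteq b$. In this case $r$ is also full over every extension of $b$. As all $S_c$ are stationary, $e$ is full over $\emptyset$.

\begin{lemm}\label{fulllemm}
If $r\leq e$ and $r[b]=r$, then $r$ is full over some $c\supseteq b$.
\end{lemm}

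\begin{proof}
Otherwise the set $D$ of all $d$ such that $d$ is incompatible with $b$ or $r[d]$ is nonstationary is dense. Take a countable $Y\prec H_\theta$ with $f,D\in Y$ that meets $r$. Since $Y$ is slim, there is $d\in D\cap f(\delta^Y)$, and $d\in Y$. Now $b\in f(\delta^Y)$, so $d$ is compatible with $b$. Also $r[d]$ is stationary by \ref{Y2}. This contradicts $d\in D$.
\end{proof}

All members of $a$ are slim, so $a[\emptyset]=a$. We may therefore fix $b_*\neq\emptyset$ such that $a$ is full over $b_*$.

\subsection{The Forcing}

\begin{defn}
A condition in $\PP$ is a tuple $p=(h,C,F,W)$ such that:
\begin{enumerate}[label=$(p.\roman*)$]
\item\label{P1} $h$ is a function into $\QQ_{<\mu}$ whose domain is a countable subset of $\BB$ that contains $b_*$ and is closed under initial segments. We have $h(b_*)=a$ and $h(b)=e$ for $b\subsetneq b_*$. For $b\subseteq c$ in $\dom h$, $h(c)\leq h(b)$ and $h(b)$ is full over $b$.
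\item\label{P2} $C$ is a countable closed subset of $\omega_1$. If $\xi\in C$ and $b\in f(\xi)$, then $b\in\dom h$ and there is $Z\in h(b)$ with $\delta^Z=\xi$.
\item\label{P3} $F$ and $W$ are functions on $C\cap S_{b_*}$ that satisfy \ref{C1} and \ref{C2}.
\item\label{P4} If $\xi\in\dom F$ and $c\in W(\xi)$, then $b_*\subseteq c\in\dom h$ and $F(\xi)<_T\tau(Z)$ for all $Z\in h(c)$.
\end{enumerate}
We put $q\leq p$ if $h_q\supseteq h_p$, $F_q\supseteq F_p$, $W_q\supseteq W_p$ and $C_q$ end-extends $C_p$.
\end{defn}

Enlarging $h$ subject to \ref{P1}, while leaving the rest unchanged, always gives a condition. For $p\in\PP$ and $d\in\BB$, let $h_p^*(d)$ be the value of $h_p$ at the longest initial segment of $d$ in $\dom h_p$. Then $h_p^*(d)$ is full over $d$, so
\[r(p,d)=h_p^*(d)[d]\]
is a condition in the tower. We can add $d$ to the domain of $h_p$ by giving the value $h_p^*(d)$ to all its new initial segments. We call this \emph{padding $p$ up to $d$}.

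\begin{lemm}\label{graftlemm}
If $p\in\PP$, $b\notin\dom h_p$ and $r\leq r(p,b)$, then there are $p'\leq p$ and $c\supseteq b$ with $h_{p'}(c)=r$.
\end{lemm}

\begin{proof}
By Lemma \ref{fulllemm}, $r$ is full over some $c\supseteq b$. We have $c\notin\dom h_p$ and $r\leq h_p^*(b)=h_p^*(c)$. Pad $p$ up to $c$, but use the value $r$ at $c$ itself.
\end{proof}

\begin{lemm}\label{unblemm}
For $\alpha<\omega_1$, the set $E_\alpha=\{p\in\PP\mid C_p\not\subseteq\alpha\}$ is dense.
\end{lemm}

\begin{proof}
Given $p$, choose $b\notin\dom h_p$ of length $1$. Choose $Z\in e[b]$ such that $\xi=\delta^Z$ is above $\alpha$ and $C_p$. The only member of $f(\xi)$ in $\dom h_p$ is $\emptyset$, so in particular $\xi\notin S_{b_*}$. Give all other members of $f(\xi)$ the value $e$, and add $\xi$ to $C_p$.
\end{proof}

The main step is the construction of sufficiently generic conditions.

\begin{lemm}\label{masterlemm}
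Let $p\in\PP$, $b_0\in\BB$ and $z\in H_\theta$. There are a countable $Y\prec H_\theta$ with $\PP,z\in Y$ and $b_0\in f(\delta^Y)$, and some $q\leq p$, such that for every dense open $D\subseteq\PP\times\BB$ in $Y$ there is $(p',d)\in D\cap Y$ with $q\leq p'$ and $d\in f(\delta^Y)$.
\end{lemm}

\begin{proof}
By lengthening $b_0$ we may assume $b_0\notin\dom h_p$. By Fact \ref{towerfact}, there is a self-generic $Y$ that meets $r(p,b_0)$ and contains $z,p,\PP$ and all the objects fixed in this section. Put $\delta=\delta^Y$ and $x=f(\delta)$.

Call $p'\in\PP\cap Y$ \emph{correct} if $Y$ meets $h_{p'}(b)$ for all $b\in x\cap\dom h_{p'}$. For $p'\in\PP\cap Y$ and $d\in\delta^{<\omega}\setminus\dom h_{p'}$ we have
\begin{equation}\tag{$*$}
Y\text{ meets }r(p',d)\iff d\in x\text{ and }p'\text{ is correct}.
\end{equation}
Indeed, if $d\in x$ then $x\cap\dom h_{p'}$ consists of initial segments of $d$, and we can use \ref{Y1}. In particular, $b_0\in x$ and $p$ is correct. Since $Y$ is slim, $x\setminus\dom h_{p'}$ contains arbitrarily long sequences for every $p'\in\PP\cap Y$.

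\begin{claim}\label{denseclaim}
If $p'$ is correct and $D\in Y$ is dense open in $\PP\times\BB$, then there are a correct $p''\leq p'$ and $d\in x$ with $(p'',d)\in D$.
\end{claim}

\begin{proof}
Pick $b\in x\setminus\dom h_{p'}$. By $(*)$, $Y$ meets $r(p',b)$. The set
\[\mathcal D=\{r(p'',d)\mid p''\leq p',\ (p'',d)\in D,\ d\notin\dom h_{p''}\}\]
belongs to $Y$. We check that it is dense below $r(p',b)$. Given $r\leq r(p',b)$, Lemma \ref{graftlemm} provides $p_1\leq p'$ and $c$ with $h_{p_1}(c)=r$. Take $(p'',d)\leq(p_1,c)$ in $D$. As $D$ is open, we may lengthen $d$ so that $d\notin\dom h_{p''}$. Then $r(p'',d)\leq h_{p''}(c)=r$.

So $Y$ meets a member of $\mathcal D$. By elementarity this member is $r(p'',d)$ for some $(p'',d)\in Y$ as in the definition of $\mathcal D$. Now apply $(*)$.
\end{proof}

If $b_*\in x$, then $Y$ meets $h_p(b_*)=a$, and we put $t=\tau(Y)$. The next claim makes room for $W(\delta)$. For $c\in\BB$, let $c^-$ be the longest initial segment of $c$ in $\delta^{<\omega}$.

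\begin{claim}\label{roomclaim}
Suppose $b_*\in x$, $p'$ is correct and $n<\omega$. Then there are a correct $p''\leq p'$, some $c\in\BB\setminus\delta^{<\omega}$ and $r\leq a$ such that
\begin{enumerate}[label=$(r.\roman*)$]
\item $c^-\in\dom h_{p''}$, and $c^-$ extends both $b_*$ and a member of $x$ of length ${>}n$,
\item $r\leq h_{p''}(c^-)$ and $r$ is full over $c$, and
\item $t<_T\tau(Z)$ for all $Z\in r$.
\end{enumerate}
\end{claim}

\begin{proof}
Pick $b\in x\setminus\dom h_{p'}$ of length ${>}n$. Then $b\supseteq b_*$. So $r_0=r(p',b)$ is below $a$, and $Y$ meets $r_0$ by $(*)$. For $u\in T$ let
\[r_0^u=\{Z\in r_0\mid u<_T\tau(Z)\},\]
and let $A$ be the set of $u\in T$ for which $r_0^u$ is nonstationary. Then $A\in Y\cap H_\lambda$.

Suppose $t\in A$. As $t$ is $(Y\cap H_\lambda)$-good, there is $u\in A\cap Y$ with $u<_Tt$. Then $r_0^u$ belongs to $Y$ and contains $Y\cap\bigcup r_0$. So it is stationary by \ref{Y2}, contrary to $u\in A$.

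Hence $r=r_0^t$ is stationary. By Lemma \ref{fulllemm} it is full over some $c\supseteq b$, and by lengthening $c$ we may assume $c\notin\delta^{<\omega}$. Note that $b\subseteq c^-\in Y$. Let $p''$ be obtained by padding $p'$ up to $c^-$. Then $p''\in Y$. All new values of $h_{p''}$ equal $h_{p'}^*(b)$, which is met by $Y$ and lies above $r$. So $p''$, $c$ and $r$ are as required.
\end{proof}

Now build a descending sequence $\langle p_n\mid n<\omega\rangle$ of correct conditions with $p_0=p$. At odd steps use Claim \ref{denseclaim}, so that every dense open $D\subseteq\PP\times\BB$ in $Y$ is eventually treated. If $b_*\in x$, use Claim \ref{roomclaim} at the even steps to produce pairs $(c_k,r_k)$ for $k<\omega$, each time with $n$ larger than $k$ and than the lengths of all earlier $c_j$. Then the $c_k^-$ are pairwise distinct, and every member of $x$ is an initial segment of some $c_k$. It remains to find a lower bound $q$ of the $p_n$.

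Let $h_\omega,C_\omega,F_\omega,W_\omega$ be the coordinatewise unions. By padding and Lemma \ref{unblemm}, the dense sets we have met ensure that $\dom h_\omega=\delta^{<\omega}$ and that $C_\omega$ is cofinal in $\delta$. Put $C_q=C_\omega\cup\{\delta\}$. For $b\in x$, correctness gives
\[Z_b=Y\cap\textstyle\bigcup h_\omega(b)\in h_\omega(b),\]
and $\delta^{Z_b}=\delta$. So \ref{P2} holds at $\delta$. If $b_*\notin x$, then $q=(h_\omega,C_q,F_\omega,W_\omega)$ is a condition and we are done.

Suppose $b_*\in x$. Extend $h_\omega$ to $h_q$ by setting, for each $k$,
\[h_q(c_k)=r_k\qquad\text{and}\qquad h_q(d)=h_\omega(c_k^-)\ \text{ for }c_k^-\subsetneq d\subsetneq c_k.\]
A sequence $d$ added for the sake of $k$ lies outside $\delta^{<\omega}$ and has $d^-=c_k^-$. So sequences added for different $k$ are incomparable, $h_q$ is well defined and \ref{P1} holds. Extend $F_\omega$ and $W_\omega$ by
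\[F_q(\delta)=t\qquad\text{and}\qquad W_q(\delta)=\{c_k\mid k<\omega\}.\]
Then \ref{C1} and \ref{P4} hold at $\delta$ by the choice of the pairs $(c_k,r_k)$. For \ref{C2}, suppose $\xi\in\dom F_\omega$ and $c\in W_\omega(\xi)\cap x$. Since $Z_c\in h_\omega(c)$, condition \ref{P4} for a large enough $p_n$ gives
\[F_\omega(\xi)<_T\tau(Z_c)=t=F_q(\delta).\]
So $q$ is a condition below all $p_n$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{forcingthm}]
Apply Lemma \ref{masterlemm} with $z$ a name for an $\omega$-sequence of ordinals. The resulting $q$ decides all its values. So $\PP$ adds no such sequences and preserves $\omega_1$.

To see that $\PP$ is $f$-preserving, let $p\in\PP$ and $b_0\in\BB$. Let $\dot E$ be a name for a club and let $\dot D_i$, $i<\omega_1$, be names for dense subsets of $\BB$. Apply Lemma \ref{masterlemm} with $z=(\dot E,\langle\dot D_i\mid i<\omega_1\rangle)$ and put $\delta=\delta^Y$. Then $\delta\in S_{b_0}$. Also $q$ forces that $\dot E$ is unbounded in $\delta$, and hence that $\delta\in\dot E$. For $i<\delta$, the set
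\[\{(p',d)\mid\exists d'\subseteq d\ \ p'\Vdash d'\in\dot D_i\}\]
is dense open and belongs to $Y$. So $q$ forces $f(\delta)\cap\dot D_i\neq\emptyset$. Thus $S_{b_0}$ is forced to be $f$-stationary.

For $(i)$, let $G$ be a filter meeting all $E_\alpha$, and let $h,C,F,W$ be the coordinatewise unions of its members. Then $C$ is a club, and $(b_*,C,F,W)$ is a certificate by \ref{P3}.

For $(ii)$, let $G$ be generic and let $S\subseteq\omega_1$ be in $V$. Let $D$ be the set of $c\in\dom h$ such that $\{\delta^Z\mid Z\in h(c)\}$ is either contained in $S$ or disjoint from $S$. We claim that $D$ is dense. Given $p$ and $b$, we may assume $b\notin\dom h_p$. Split $r(p,b)$ according to whether $\delta^Z\in S$, and apply Lemma \ref{graftlemm} to a stationary piece. This gives an extension of $p$ forcing an extension of $b$ into $D$.

By \ref{P2}, for each $c\in D$ the set $C\cap S_c$ is either contained in $S$ or disjoint from $S$. If the former holds for some $c$, then $S$ is frozen. Otherwise $f(\xi)\cap D=\emptyset$ for all $\xi\in C\cap S$. Then $S$ is not $f$-stationary, so it is frozen again.
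\end{proof}

\begin{proof}[Proof of Theorem \ref{qmthm}]
Let $f$ be a witness for which $\FA(f\text{-preserving})$ holds. By Lemma \ref{falemm}, $f$ is strong. A nonspecial tree of size ${<}\mu$ has a copy $T\in V_\mu$. By Theorem \ref{forcingthm}$(i)$ and the forcing axiom, there is a certificate for $T$. Now apply Lemma \ref{certlemm}.
\end{proof}

\section{The Iteration}\label{itsec}

We now prove Theorem \ref{mainthm}. No Woodin cardinals above $\kappa$ are needed for this, since the target model of a supercompactness embedding supplies them.

Let $\kappa$ be a supercompact limit of supercompact cardinals. After adding a Cohen subset of $\omega_1$, we may assume that there is a witness $f$. Let $\ell\colon\kappa\to V_\kappa$ be a Laver function.

\begin{defn}
A forcing is a \emph{step} if it is $f$-preserving, forces $\SRP$ and forces that all ground model subsets of $\omega_1$ are frozen.
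\end{defn}

\begin{lemm}\label{steplemm}
Suppose $f$ is a witness and $\kappa$ is an inaccessible limit of supercompact cardinals. For each $f$-preserving $\RR\in V_\kappa$ there is a step of the form $\RR*\dot\RR'$ in $V_\kappa$.
\end{lemm}

\begin{proof}
After $\RR$, use Lemma \ref{srplemm} to make $f$ strong. Then apply Theorem \ref{forcingthm} to the tree $T=\omega_1$ to freeze all subsets of $\omega_1$. Finally use Lemma \ref{srplemm} again to force $\SRP$. By the L\'evy--Solovay theorem, the necessary supercompact and Woodin cardinals are available below $\kappa$ each time.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
We define a nice iteration $\langle\PP_\alpha,\dot\QQ_\beta\mid\alpha\leq\kappa,\beta<\kappa\rangle$. We maintain that $\PP_\alpha$ is $f$-preserving and, for $\alpha<\kappa$, of size ${<}\kappa$. In $V[G_\alpha]$, define an $f$-preserving forcing $\RR_\alpha$ of rank ${<}\kappa$ as follows.
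\begin{enumerate}[label=$(\RR.\roman*)$]
\item\label{R1} Suppose $\ell(\alpha)=(0,\dot\RR)$, where $\dot\RR$ is a $\PP_\alpha$-name and $\dot\RR^{G_\alpha}$ is an $f$-preserving forcing. Then $\RR_\alpha=\dot\RR^{G_\alpha}$.
\item\label{R2} Suppose $\ell(\alpha)=(1,\dot T)$, where $\dot T$ is a $\PP_\alpha$-name and $T=\dot T^{G_\alpha}$ is a nonspecial tree, and suppose $f$ is strong in $V[G_\alpha]$. Then $\RR_\alpha$ is a forcing as in Theorem \ref{forcingthm} for $T$ and the least Woodin cardinal above the rank of $T$.
\item In all other cases $\RR_\alpha$ is trivial.
\end{enumerate}
Using Lemma \ref{steplemm}, let $\dot\QQ_\alpha\in V_\kappa$ be a name for a step that begins with $\RR_\alpha$.

To keep the induction going we check the hypotheses of Fact \ref{itfact}. Condition \ref{I1} holds because every step forces $\SRP$. For \ref{I2}, let $\beta<\alpha$ and suppose $S\in V[G_\beta]$ is $f$-stationary in $V[G_\alpha]$. Then $S$ was frozen by $\QQ_\beta$. So $S$ contains some $S_b$ modulo $\NS$, and it remains $f$-stationary after the $f$-preserving forcing $\QQ_\alpha$. Hence each $\PP_\alpha$, $\alpha\leq\kappa$, is $f$-preserving. By Fact \ref{nicefact}, $\PP_\kappa$ is $\kappa$-c.c. Let $G$ be $\PP_\kappa$-generic.

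Given $z\in V$ and a large $\theta$, choose $j\colon V\to M$ with critical point $\kappa$ such that $j(\kappa)>\theta$, ${}^\theta M\subseteq M$ and $j(\ell)(\kappa)=z$. The first $\kappa$ stages of $j(\PP_\kappa)$ form $\PP_\kappa$, and $M[G]$ is closed under $\theta$-sequences in $V[G]$. Let $\hat G$ be $j(\PP_\kappa)$-generic over $V$ with $\hat G_\kappa=G$. Then $j$ lifts to
\[j\colon V[G]\to M[\hat G].\]
By elementarity, $f=j(f)$ is a witness in $M[\hat G]$. Moreover, $j\res A\in M[\hat G]$ for each $A\in V[G]$ that has a name in $H_\theta$.

\begin{claim}\label{qmclaim}
$\FA(f\text{-preserving})$ holds in $V[G]$.
\end{claim}

\begin{proof}
Let $\RR=\dot\RR^G$ be $f$-preserving and let $D_i\subseteq\RR$ be dense for $i<\omega_1$. Choose $j$ for $z=(0,\dot\RR)$. By the closure of $M[G]$, the sets $D_i$ are in $M[G]$ and $\RR$ is $f$-preserving there. So \ref{R1} applies at stage $\kappa$, and $M[\hat G]$ contains an $\RR$-generic filter $H$ over $M[G]$. In $M[\hat G]$, the set $j[H]$ generates a filter in $j(\RR)$ that meets every $j(D_i)$. By elementarity, a filter meeting every $D_i$ exists in $V[G]$.
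\end{proof}

Thus $\QM$ holds in $V[G]$. By Lemma \ref{falemm}, $\SRP$ holds and $f$ is strong in $V[G]$.

\begin{claim}
$\NS$ is $\omega_1$-dense in $V[G]$.
\end{claim}

\begin{proof}
Let $S\subseteq\omega_1$ be stationary. By the $\kappa$-c.c., $S\in V[G_\alpha]$ for some $\alpha<\kappa$, so $S$ is frozen. Since $f$ is strong, $S$ is $f$-stationary. Hence $S$ contains one of the stationary sets $S_b$ modulo $\NS$.
\end{proof}

\begin{claim}
$\RC$ holds in $V[G]$.
\end{claim}

\begin{proof}
Let $T=\dot T^G$ be a nonspecial tree and choose $j$ for $z=(1,\dot T)$. Then $T$ is a nonspecial tree in $M[G]$. Also $f$ is strong in $M[G]$, because $M[G]$ and $V[G]$ have the same subsets of $\omega_1$. So \ref{R2} applies at stage $\kappa$ and adds a certificate for $T$.

As $f$ is a witness in $M[\hat G]$, Lemma \ref{certlemm} shows that $T$ has a nonspecial subtree of size $\omega_1$ in $M[\hat G]$. The map $j\res T$ belongs to $M[\hat G]$ and embeds $T$ into $j(T)$. So $j(T)$ has such a subtree in $M[\hat G]$ as well. By elementarity, $T$ has one in $V[G]$.
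\end{proof}

This completes the proof of Theorem \ref{mainthm}.
\end{proof}

\section{Indestructibly Nonspecial Trees}

Since certificates persist to $f$-preserving extensions, the proof of Theorem \ref{qmthm} gives more than $\RC$.

\begin{cor}
Suppose $f$ is a witness, $\FA(f\text{-preserving})$ holds and there is a proper class of Woodin cardinals. Then every nonspecial tree has a subtree of size $\omega_1$ that is nonspecial in every $f$-preserving forcing extension.
\end{cor}

Under Martin's Maximum, by contrast, every tree of size $\omega_1$ without an uncountable branch is special. So in the presence of large cardinals, replacing ``stationary set preserving'' by ``$f$-preserving'' turns a forcing axiom that refutes $\RC$ into one that implies it. We do not know whether the large cardinals are needed.

\begin{que}
Does $\QM$ alone imply $\RC$?
\end{que}

\end{document}
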